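\documentclass[preprint,amsmath,amssymb,prd]{revtex4}

\begin{document}

\title{Constraints on the coupling of axion-like particles to nucleons
from deuteron breakup near graphite and light-water reactors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain laboratory constraints on the coupling constants $g_{ap}$ and
$g_{an}$ of axion-like particles to protons and neutrons from the Krasnoyarsk
and Bugey measurements of deuteron breakup. Two new axion sources are used: the
3.68\,MeV line following neutron capture in graphite, and the capture of keV
neutrons by protons. We also derive the long-range part of the isoscalar
breakup cross section, which gives access to the case $g_{ap}=g_{an}$.
For axion masses below 100\,keV the 95\% limits on $g^2/4\pi$ are
$4.4\times10^{-9}$ for $g_{ap}=-g_{an}$, $7.5\times10^{-9}$ for a coupling to
neutrons only, $8.6\times10^{-8}$ for $g_{ap}=g_{an}$, and $1.1\times10^{-7}$
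for a coupling to protons only. Between 2.61\,meV and 0.9\,eV they are at least
200, 200, 10, and 20 times stronger, respectively, than the best limits from
Casimir and isoelectronic experiments. The first two are also about 20 times
stronger than the limits that we estimate for the recently proposed $^{11}$B
reactor lines.
\end{abstract}

\maketitle

\section{Introduction}

Light pseudoscalar particles follow from the Peccei-Quinn solution of the
strong CP problem \cite{PQ,Weinberg} and occur in many other extensions of the
standard model. Their coupling to nucleons is restricted most tightly by stars,
either through cooling arguments \cite{Lella} or through terrestrial searches
for solar and galactic axions \cite{SNO,NEON}. Such limits depend on the
production of axions in a stellar medium and lapse when axions are reabsorbed
there \cite{Haxton}. This motivates constraints for which both the source and
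the detector are on Earth. Only these are called laboratory constraints below.

For masses $m_a$ in the meV--eV range, the usual laboratory probe is the force
due to two-axion exchange. Klimchitskaya and Mostepanenko \cite{KM17} used a
differential Casimir measurement to improve on the earlier Casimir and
Cavendish-type \cite{Adelberger} limits between 2.61\,meV and 0.9\,eV. Their
analysis \cite{KM15} of the isoelectronic experiment \cite{Chen} is stronger
by up to a further factor of 2 and reaches $g^2/4\pi\approx10^{-6}$. The
spin-spin interaction in molecular hydrogen gives
$g_{ap}^2/4\pi<2.3\times10^{-5}$ \cite{Ramsey} (see Ref.~\cite{Cong} for a
review). Searches for invisible nuclear transitions \cite{Minowa,Derbin} are
rarely quoted in this context, but they also apply.

Another probe is the breakup of deuterons by reactor axions, $a+d\to n+p$.
It was used against the original axion in Refs.~\cite{Weinberg,Donnelly}, with
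a flux estimated in order of magnitude from the total $\gamma$ yield. Recently
Li, Liu, and Song \cite{LLS} made this method quantitative, and theirs is the
work closest to ours. They combined the Bugey heavy-water data \cite{Riley}
with four lines of $^{11}$B, whose total yield is $2\times10^{-5}$ photons per
fission. They noted that the much stronger line from thermal $np$ capture
\cite{TEXONO} lies just below the breakup threshold, and they listed the
Krasnoyarsk data \cite{Kozlov} among those worth reanalyzing. The isoscalar
cross section was left open, so that their breakup limit disappears for
$g_{ap}=g_{an}$. This is the main case considered in Ref.~\cite{KM17}.

In this paper we add three ingredients. First, the Krasnoyarsk detector stood
next to a graphite reactor. There, capture on $^{12}$C produces an M1 line above
the threshold with a yield exceeding $10^{-2}$ per fission, and its spin matrix
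elements can be extracted from data. Second, neutrons captured by protons while
still slowing down emit axions above the threshold, at a rate fixed by
low-energy $np$ scattering. Third, the isoscalar breakup has a part determined by
the asymptotic deuteron wave function. Together these bound both coupling
constants for any ratio between them.

Section~II contains the emission rate and the cross sections. The constraints
from the Krasnoyarsk and Bugey data are derived in Secs.~III and IV and compared
with earlier ones in Sec.~V. Section~VI discusses the results and their
limitations. We set $\hbar=c=1$.

\section{Emission of axion-like particles and breakup of the deuteron}

The pseudoscalar interaction $-ig_{aN}\phi\bar N\gamma_5N$ and the corresponding
derivative interaction have the same leading nonrelativistic form,
\begin{equation}
H=\sum_i\frac{g_0+g_3\tau_i}{2m}\,
\boldsymbol\sigma_i\cdot\nabla\phi(\boldsymbol r_i),
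\qquad g_{0,3}=\frac{g_{ap}\pm g_{an}}{2}.
\label{H}
\end{equation}
Here $m$ is the nucleon mass, and $\tau_i=+1$ for a proton and $-1$ for a
neutron. We use Eq.~(\ref{H}) in the impulse approximation. The axion energies
$\omega$ of interest exceed 2.2\,MeV, so that a mass $m_a<100$\,keV changes the
rates by less than 1\% and is neglected.

For a transition caused by a vector operator, we define a real amplitude whose
square is the squared matrix element, summed over components and final
substates and averaged over initial ones. Let $A$ be this amplitude for
$\sum_i(g_0+g_3\tau_i)\boldsymbol\sigma_i$, and $\mu$ that for the magnetic
moment in nuclear magnetons. The golden rule gives the known results
\cite{Donnelly,Avignone}
\begin{equation}
\Gamma_a=\frac{\omega^3A^2}{24\pi m^2},\qquad
\Gamma_\gamma=\frac{\alpha\omega^3\mu^2}{3m^2},\qquad
\frac{\Gamma_a}{\Gamma_\gamma}=\frac{A^2}{8\pi\alpha\mu^2},
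\label{ratio}
\end{equation}
where $\alpha$ is the fine structure constant. For absorption it gives
$\sigma=(\pi\omega/12m^2)\,dA^2/dE$.

In deuteron breakup the final relative energy is
$E=p^2/m=\omega-B-\omega^2/4m$, with $B=2.2246$\,MeV. Radial waves of unit
asymptotic amplitude have the density of states $m/\pi p$. Hence
\begin{equation}
\sigma=\frac{\omega}{12mp}\sum_cW_cI_c^2=g_3^2\sigma_V+g_0^2\sigma_S,
\label{sigma}
\end{equation}
where $I_c$ is the radial overlap and $W_c$ the spin-angular weight of
channel $c$. The two couplings lead to final states of different isospin and do
not interfere. Every term is nonnegative, so omitting a channel can only weaken
the constraints.

Outside the range of nuclear forces the deuteron radial functions are
\begin{equation}
u=A_Se^{-\gamma r},\qquad
w=\eta A_Se^{-\gamma r}\left(1+\frac{3}{\gamma r}+\frac{3}{\gamma^2r^2}\right).
\label{uw}
\end{equation}
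We use $\gamma=0.2316\,\mbox{fm}^{-1}$, $A_S=0.8846\,\mbox{fm}^{-1/2}$, and
$\eta=0.0256$. The singlet and triplet phase shifts are given by
$p\cot\delta_{s,t}=-1/a_{s,t}+r_{s,t}p^2/2$, with $a_s=-23.74$\,fm,
$r_s=2.77$\,fm, $a_t=5.42$\,fm, and $r_t=1.75$\,fm \cite{Machleidt}.

The isovector operator $g_3(\boldsymbol\sigma_p-\boldsymbol\sigma_n)$ leads to
the $^1S_0$ state with $W=4g_3^2$. With the effective-range overlap of Bethe and
Longmire \cite{Bethe},
\begin{equation}
\sigma_V=\frac{\omega I_0^2}{3mp},\qquad
I_0=A_S\sin\delta_s\left(\frac{\gamma+p\cot\delta_s}{p^2+\gamma^2}
-\frac{r_s+r_t}{4}\right).
\label{sV}
\end{equation}
The first relation agrees with the $S$-wave term in Eq.~(11) of Ref.~\cite{LLS}.
Detailed balance gives the cross section of $n+p\to d+a$,
\begin{equation}
\sigma_{\rm cap}=\frac{3\omega^2}{4p^2}\,g_3^2\sigma_V.
\label{cap}
\end{equation}
As a check, replacing $g_3^2$ by $2\pi\alpha(\mu_p-\mu_n)^2$ turns
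Eq.~(\ref{cap}) into the radiative capture cross section. At thermal energy
this gives 305\,mb, the familiar one-body part of the measured 333\,mb.

We now turn to the isoscalar operator $2g_0\boldsymbol S$, where
$\boldsymbol S=\boldsymbol J-\boldsymbol L$ is the total spin. The operator
$\boldsymbol J$ does not connect the deuteron to the continuum. As for the
isoscalar M1 amplitude \cite{Park}, it follows that
\begin{equation}
\langle f|\boldsymbol S|d\rangle=-\langle f|\boldsymbol L|d\rangle .
\end{equation}
Thus only the $D$-wave component of the deuteron contributes. Of its strength
$\boldsymbol L^2=6$, the part
$\langle\boldsymbol L\cdot\boldsymbol J\rangle^2/J(J+1)=9/2$ goes to $^3D_1$ and
the remaining $3/2$ to $^3D_2$. For $E\lesssim1.5$\,MeV both phase shifts are
smaller than $0.1^\circ$, so the two outgoing waves may be taken as free. They have
the total weight $W=24g_0^2$ and the common overlap
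\begin{equation}
I_2=\int_0^\infty pr\,j_2(pr)\,w(r)\,dr
=\frac{\eta A_Sp^3}{\gamma^2(p^2+\gamma^2)}.
\label{I2}
\end{equation}

A second isoscalar term comes from the first order in the expansion of
$\exp(\pm i\boldsymbol k\cdot\boldsymbol r/2)$, where $\boldsymbol k$ is the
axion momentum. Up to a phase it equals
$g_0[(\boldsymbol\sigma_p-\boldsymbol\sigma_n)\cdot\boldsymbol k]
(\boldsymbol k\cdot\boldsymbol r)/2$. It takes a deuteron with polarization
$\boldsymbol e$ to the $^1P_1$ state with the amplitude
$g_0(\boldsymbol e\cdot\boldsymbol k)(\boldsymbol k\cdot\boldsymbol r)$.
The part of rank zero in $\boldsymbol k$ competes with recoil terms absent
from Eq.~(\ref{H}). Different multipoles do not interfere in the total cross
section, so we drop this part. For the remainder, averaging over
$\boldsymbol e$ and the direction of $\boldsymbol r$ gives
\begin{equation}
\left\langle\left[(\boldsymbol e\cdot\boldsymbol k)(\boldsymbol k\cdot\boldsymbol r)
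-\tfrac13k^2\,\boldsymbol e\cdot\boldsymbol r\right]^2\right\rangle
=\frac{2}{27}\,k^4r^2 .
\end{equation}
In the normalization of Eq.~(\ref{sigma}) a mean squared amplitude equals
$k^2W/3$. Therefore $W=2g_0^2\omega^2/9$, with the overlap
\begin{equation}
I_1=\int_0^\infty pr\,j_1(pr)\,r\,u(r)\,dr=\frac{2A_Sp^2}{(p^2+\gamma^2)^2}.
\label{I1}
\end{equation}
Adding the two contributions, we obtain
\begin{equation}
\sigma_S\geq\frac{\omega}{mp}\left(2I_2^2+\frac{\omega^2I_1^2}{54}\right).
\label{sS}
\end{equation}
The outgoing $^3S_1$ channel has also been omitted, because it depends on the
$D$ wave at short distances.

In Sec.~III we need $\omega=3.684$\,MeV, that is, $E=1.456$\,MeV and
$p=0.1874\,\mbox{fm}^{-1}$. Then $I_0=1.99\,\mbox{fm}^{1/2}$,
$I_1=7.89\,\mbox{fm}^{3/2}$, and $I_2=0.0313\,\mbox{fm}^{1/2}$.
The centrifugal barrier makes the last two insensitive to short distances.
Since $xj_2(x)\leq x^3/15$, the share of the integral (\ref{I2}) coming from
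$r<3$\,fm is at most
\begin{equation}
\frac{p^2+\gamma^2}{15\gamma^2}\int_0^{0.695}e^{-x}(x^3+3x^2+3x)\,dx=0.077 .
\end{equation}
For $I_1$ this share is below 2\%. To allow for this region and for the small
distortion of the final waves, we reduce $I_2$ to $0.028\,\mbox{fm}^{1/2}$ and
$I_1$ to $7.5\,\mbox{fm}^{3/2}$. This leads to
\begin{equation}
\sigma_V=2.77\times10^{-28}\,\mbox{cm}^2,\qquad
\sigma_S\geq4.0\times10^{-31}\,\mbox{cm}^2=(0.038)^2\sigma_V .
\label{numbers}
\end{equation}

\section{Constraints on the coupling constants from neutron capture in graphite}

In the experiment of Ref.~\cite{Kozlov}, 513 liters of D$_2$O were placed 34\,m
from the Krasnoyarsk reactor, and neutrons were detected by $^3$He counters.
Breakup by an axion releases one neutron, as does the neutral-current breakup
by an antineutrino. We therefore describe the axion signal by its cross section
per fission,
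\begin{equation}
\Sigma=\int\sigma(\omega)\,dY(\omega),
\end{equation}
where $Y$ is the number of axions emitted per fission.

The measured neutral-current cross section per fission is
$(3.09\pm0.30)\times10^{-44}\,\mbox{cm}^2$, and the predicted one is
$(3.18\pm0.17)\times10^{-44}\,\mbox{cm}^2$ \cite{Kozlov}. We enlarge the
experimental error to 12\%, the ratio of the error of the raw on-minus-off rate
(2.24 per $10^5$\,s) to the net rate (18.30 per $10^5$\,s). The excess is then
$(-0.09\pm0.42)\times10^{-44}\,\mbox{cm}^2$. A Gaussian likelihood restricted
to $\Sigma\geq0$ gives, at the 95\% level,
\begin{equation}
\Sigma<8\times10^{-45}\,\mbox{cm}^2 .
\label{limit}
\end{equation}

The data were taken in 1997--1999, when the only reactor operating at the site
was the graphite-moderated ADE-2 \cite{Dmitriev,Diakov}. Reactors of this type
have natural uranium rods of about 3.5\,cm diameter, placed in channels of about
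4.4\,cm diameter on a square lattice of 20\,cm pitch \cite{Diakov}. With the
densities $1.65\,\mbox{g/cm}^3$ for graphite and $18.9\,\mbox{g/cm}^3$ for
uranium, this means $N_{\rm C}/N_{\rm U}=69$ carbon atoms per uranium atom.

Capture on carbon and thermal fission both follow the $1/v$ law closely. The
number of captures on carbon per fission is therefore
\begin{equation}
c=\frac{N_{\rm C}\,\sigma_{\rm C}}{0.0072\,N_{\rm U}\,\sigma_f}\,
\frac{n_{\rm C}}{n_{\rm U}}\,f .
\end{equation}
Here $\sigma_{\rm C}=3.5$\,mb, $\sigma_f=585$\,b, and $n_{\rm C}$ and
$n_{\rm U}$ are the mean thermal neutron densities in graphite and in the rods.
The factor $f\approx0.8$ is the share of all fissions that are thermal fissions
of $^{235}$U in these rods. The rest are due to fast and resonance neutrons,
plutonium, and a small load of enriched fuel. Thermal neutrons diffuse from the
moderator into the rods, so that $n_{\rm C}/n_{\rm U}>1$, with values of 1.4 or
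more typical for such lattices \cite{WW}. We set this ratio to unity and use
the resulting low value $c=0.045$.

In 32.1\% of the captures, the $3/2^-$ level of $^{13}$C at 3.6845\,MeV is
populated and decays to the $1/2^-$ ground state. Its width is
$0.41\pm0.04$\,eV. The cascade branch and the E2 admixture are each below 1\%,
which leaves an M1 width of 0.403\,eV \cite{AS}. Equation~(\ref{ratio}) gives
$|\mu_{\rm C}|=1.71\pm0.08$ and $\Gamma_a/\Gamma_\gamma=1.87A^2$. Thus
\begin{equation}
Y=0.045\times0.319\times1.87A^2=0.0268\,A^2 .
\label{Y}
\end{equation}

It remains to find $A$. Let $S_0$ and $S_3$ be the amplitudes of
$\sum\boldsymbol\sigma_i$ and $\sum\tau_i\boldsymbol\sigma_i$ for the mirror
transition in $^{13}$N at 3.50\,MeV. Isovector amplitudes change sign between
mirror nuclei, so that for $^{13}$C
\begin{equation}
A=g_0S_0-g_3S_3 .
\end{equation}
Isospin symmetry also relates $S_3$ to the Gamow-Teller strength for
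$^{13}{\rm C}\to{}^{13}{\rm N}(3.50)$. One has $S_3^2=B({\rm GT})/2$, where
$1/2$ is the ratio of spin weights. The strength found in the
($^3$He,$t$) reaction is 1.37 \cite{Zegers}, whereas older $(p,n)$ data gave
about 0.8 \cite{Taddeucci}. Hence $0.63\leq|S_3|\leq0.83$.

To find $S_0$, we write the isoscalar part of the magnetic moment as
\begin{equation}
\tfrac12\boldsymbol J+\tfrac12\left(\mu_p+\mu_n-\tfrac12\right)
\sum_i\boldsymbol\sigma_i .
\end{equation}
The first term causes no transitions. The amplitudes in $^{13}$N and $^{13}$C are
then $\mu_{\rm N,C}=0.19S_0\pm V$, where $V$ is the dominant isovector part,
chosen positive. It follows that
\begin{equation}
S_0=\frac{|\mu_{\rm N}|-|\mu_{\rm C}|}{0.38}.
\label{S0}
\end{equation}
Published ground-state widths of the $^{13}$N level range from
$0.49\pm0.03$\,eV \cite{Kettner} through 0.54\,eV \cite{Rmat} to 0.64\,eV
\cite{AS}. They give $|\mu_{\rm N}|=2.03$, 2.13, and 2.32, and so
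$S_0=0.85\pm0.27$, 1.1, and 1.6. For comparison, a pure
$^2P_{3/2}\to{}^2P_{1/2}$ transition has $S_0=2/\sqrt3=1.15$.

The same widths give $V=1.9$--2.0. The spin term $(\mu_p-\mu_n)S_3/2$ has the
magnitude 1.5--2.0 and accounts for most of $V$, which fixes $S_3>0$. We adopt
the lowest values, $S_0=0.85$ and $S_3=0.63$.

The breakup neutrons have energies near 0.73\,MeV, somewhat higher than those
produced by antineutrinos. Their slowing-down length in D$_2$O is longer by
about 10\%, and we allow for a 10\% loss of efficiency.
Equations~(\ref{numbers}) and (\ref{Y}) then give
\begin{equation}
\Sigma=6.7\times10^{-30}\,(g_0S_0-g_3S_3)^2
\left[g_3^2+(0.038\,g_0)^2\right]\mbox{cm}^2 .
\label{SK}
\end{equation}
Substituting this in Eq.~(\ref{limit}), we arrive at the constraint
\begin{equation}
|g_0S_0-g_3S_3|\,\sqrt{g_3^2+(0.038\,g_0)^2}<3.5\times10^{-8}.
\label{K}
\end{equation}
Its three main special cases are
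\begin{eqnarray}
g_{ap}=-g_{an}:&\quad&g_{an}^2/4\pi<4.4\times10^{-9},\nonumber\\
g_{ap}=0:&\quad&g_{an}^2/4\pi<7.5\times10^{-9},\label{cases}\\
g_{ap}=g_{an}:&\quad&g_{an}^2/4\pi<7.3\times10^{-8}/S_0=8.6\times10^{-8}.\nonumber
\end{eqnarray}

Equation~(\ref{S0}) is the least certain input, because the $^{13}$N level is
unbound and mirror symmetry is approximate. The first limit in
Eq.~(\ref{cases}) does not involve $S_0$. The second would become
$1.8\times10^{-8}$ even for $S_0=0$. The third would become $1.8\times10^{-7}$
for $S_0=0.4$, the 95\% lower end of the smallest determination.

Finally, we check that axions reach the detector. Recoil places the line
1.12\,keV below the absorption resonance of $^{13}$C, whereas the Doppler shift
left by the preceding 1.26\,MeV photon is at most 0.38\,keV. There is thus no
resonant absorption in graphite. For other materials we take
$10^{-27}g^2\,\mbox{cm}^2$ per nucleon as an estimate, where $g$ is the larger
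coupling constant. This is the peak value of Eq.~(\ref{sV}). A path of 34\,m at
$10\,\mbox{g/cm}^3$ then has an optical depth of $20g^2$, which is 0.25 at
$g^2/4\pi=10^{-3}$. At that coupling the unattenuated signal exceeds
Eq.~(\ref{limit}) by about $10^8$, so even a 50 times larger absorption would
not hide it. The excluded region therefore joins the one excluded by force
measurements.

\section{Constraints on the coupling constants from neutron capture in flight}

For a coupling to protons only, $A=g_{ap}(S_0-S_3)/2$ may vanish within the
errors. This direction is covered by the reaction $n+p\to d+a$ in the
light-water reactor at Bugey.

The Bugey detector \cite{Riley} contained $1.605\times10^{28}$ deuterons and
stood 18.5\,m from a core with $7.18\times10^{24}$ fissions per day. It
therefore had $2.68\times10^{45}\,\Sigma/\mbox{cm}^2$ breakups per day. The
measured on-minus-off rate of single neutrons was $37.7\pm2.0$ per day.

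The predicted neutral- and charged-current rates are 87.2 and 30.4 per day. They
appear as single neutrons with the efficiencies 0.29 and 0.41. With the small
corrections listed in Ref.~\cite{Riley}, the expected rate is $37.8\pm2.3$ per
day. The error includes a common 5\% theoretical uncertainty and the errors of
the efficiencies. The excess, $-0.1\pm3.0$ per day, is below 5.8 per day at the
95\% level. This corresponds to 20 breakups per day, or
$\Sigma<7.5\times10^{-45}\,\mbox{cm}^2$, so Eq.~(\ref{limit}) holds here too.

Consider a neutron of laboratory energy $2E$ captured by a proton at rest. The
total momentum is $2p$, with $p^2=mE$. If the axion leaves at an angle $\theta$
to the neutron, energy conservation gives
$\omega=B+E+(p\omega/m)\cos\theta-\omega^2/4m$. The relative energy of the $np$
pair produced in the detector is then
\begin{equation}
E'=E-\frac{\omega^2}{2m}+\omega\sqrt{\frac{E}{m}}\cos\theta .
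\label{Ep}
\end{equation}
For thermal neutrons $E'=-2.6$\,keV and breakup is forbidden, but it becomes
possible already for $E>0.7$\,keV. Capture proceeds from the $^1S_0$ state, so
that $\cos\theta$ is distributed uniformly. We denote by $\bar\sigma_V(E)$ the
average of $\sigma_V(E')$ over $\cos\theta$, with $\sigma_V=0$ for $E'<0$.

By Eq.~(\ref{cap}), one $np$ collision produces an axion with the probability
$g_3^2P$, where
\begin{equation}
P=\frac{3\omega^2}{4p^2}\,\frac{\sigma_V(E)}{\sigma_{\rm el}(E)},\qquad
\sigma_{\rm el}=\frac{\pi}{p^2}\left(3\sin^2\delta_t+\sin^2\delta_s\right).
\end{equation}
A neutron slowing down in pure hydrogen makes $dE/E$ collisions in each interval
$dE$ below its initial energy \cite{WW}. Therefore
\begin{equation}
\Sigma=\nu\zeta\,g_3^4\int P(E)\,\bar\sigma_V(E)\,\frac{dE}{E}.
\label{SB}
\end{equation}
Here $\nu=2.6$ is the number of neutrons per fission for the Bugey fuel, and
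$\zeta$ corrects for the departure from pure hydrogen. The integrand is listed in
Table~\ref{t1}. The trapezoidal rule with the step $\ln2$ gives
$3.5\times10^{-32}\,\mbox{cm}^2$ for the tabulated interval, and we discard the
rest.

\begin{table}[t]
\caption{\label{t1}The integrand of Eq.~(\ref{SB}), evaluated with $\omega=B+E$.}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$E$ (keV)&$\sigma_V$ (mb)&$\sigma_{\rm el}$ (b)&$10^5P$&$\bar\sigma_V$ (mb)&
$P\bar\sigma_V$ ($10^{-33}\,$cm$^2$)\\ \hline
1.25&0.30&20.1&4.65&0.044&2.0\\
2.5&0.41&19.8&3.28&0.156&5.1\\
5&0.56&19.2&2.31&0.335&7.7\\
10&0.74&18.1&1.62&0.607&9.8\\
20&0.92&16.3&1.13&0.86&9.7\\
40&1.04&13.7&0.78&1.03&8.0\\
80&1.05&10.6&0.525&1.05&5.5\\
160&0.93&7.7&0.343&0.94&3.2\\
320&0.73&5.4&0.217&0.73&1.6
\end{tabular}
\end{ruledtabular}
\end{table}

To estimate $\zeta$, note that the core contains H, O, and U atoms in the
approximate proportion 4:4:1. The product of the cross section and the mean
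logarithmic energy loss, per proton, is about 0.5\,b for oxygen. For the heavy
nuclei it is at most 0.7\,b, including inelastic scattering. Protons thus provide
the share $\sigma_{\rm el}/(\sigma_{\rm el}+1.2\,\mbox{b})$ of the slowing down,
which is 0.92 when weighted with the last column of Table~\ref{t1}. We allow 15\%
for absorption and leakage above these energies and 1\% for neutrons born below
them. The product is 0.77, and we use $\zeta=0.75$. The breakup neutrons are
slower than those produced by antineutrinos, so no efficiency is lost.

As a result, $\Sigma=6.8\times10^{-32}g_3^4\,\mbox{cm}^2$, and
Eq.~(\ref{limit}) gives
\begin{equation}
|g_3|<5.9\times10^{-4},\qquad
\frac{(g_{ap}-g_{an})^2}{4\pi}<1.1\times10^{-7}.
\label{Bg}
\end{equation}
This constraint involves no nuclear matrix element beyond the two-nucleon system.

Equations~(\ref{K}) and (\ref{Bg}) together leave a bounded region of the plane
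$(g_{ap},g_{an})$. To find its extent, take $S_0=0.85$ and any $S_3$ up to 0.83.
For $|g_3|\geq6\times10^{-5}$, Eq.~(\ref{K}) implies
\begin{equation}
|g_0|+|g_3|<1.98\,|g_3|+\frac{4.2\times10^{-8}}{|g_3|}.
\end{equation}
The right-hand side is convex in $|g_3|$, and its larger endpoint value on the
interval allowed by Eq.~(\ref{Bg}) is $1.24\times10^{-3}$. For
$|g_3|<6\times10^{-5}$, Eq.~(\ref{K}) implies
$0.038|g_0|(0.85|g_0|-5\times10^{-5})<3.5\times10^{-8}$, whence
$|g_0|+|g_3|<1.14\times10^{-3}$. Since
$\max(|g_{ap}|,|g_{an}|)=|g_0|+|g_3|$, we obtain
\begin{equation}
\frac{g_{ap}^2}{4\pi}<1.3\times10^{-7},\qquad
\frac{g_{an}^2}{4\pi}<1.3\times10^{-7}
\label{all}
\end{equation}
for any ratio and relative sign of the two constants.

\section{Comparison with previous laboratory constraints}

Table~\ref{t2} compares our results with the two closest earlier methods. The
force due to two-axion exchange decreases with $m_a$. Within the interval of
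Ref.~\cite{KM17}, the best force limit is therefore the isoelectronic one at
$m_a=2.61$\,meV. At this mass and the separation of 560\,nm, Eq.~(10) of
Ref.~\cite{KM15} reduces, in the notation of that paper, to
\begin{equation}
|\Delta F|\approx\frac{\pi RD}{m^2m_H^2}\,(C_{\rm Au}-C_{\rm Si})
\left[2.25\,C_{\rm Al_2O_3}+0.16\,(C_{\rm Au}-C_{\rm Al_2O_3})\right].
\end{equation}
The condition $|\Delta F|<0.09$\,fN gives the second column of Table~\ref{t2}.
Our limits are stronger by factors of at least 200, 200, 10, and 20. The gain
grows with mass, because the isoelectronic limit weakens to about $10^{-4}$ at
0.9\,eV.

\begin{table}[t]
\caption{\label{t2}Upper limits on $g^2/4\pi$ for
$2.61\,\mbox{meV}\leq m_a\leq0.9\,$eV. The third column is our estimate from
Eq.~(\ref{B11}) with $\bar r=g^2$, not a quotation from Ref.~\cite{LLS}.}
\begin{ruledtabular}
\begin{tabular}{lccc}
Case&Two-axion force \cite{KM15}&$^{11}$B lines&This work\\ \hline
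$g_{ap}=-g_{an}$&$9.5\times10^{-7}$&$1\times10^{-7}$&$4.4\times10^{-9}$\\
$g_{ap}=0$&$1.7\times10^{-6}$&$2\times10^{-7}$&$7.5\times10^{-9}$\\
$g_{ap}=g_{an}$&$9.5\times10^{-7}$&no breakup limit&$8.6\times10^{-8}$\\
$g_{an}=0$&$2.2\times10^{-6}$&$2\times10^{-7}$&$1.1\times10^{-7}$
\end{tabular}
\end{ruledtabular}
\end{table}

The published Cavendish-type limit is weaker than the isoelectronic one
throughout this interval \cite{KM17}. We know of no conversion of the newer
torsion-balance data \cite{Lee} to two-axion exchange. With a gap of
$52\,\mu$m, they could matter only for masses of a few meV or less.

We compare with Ref.~\cite{LLS} at the level of the signal, which removes
differences in statistical treatment. The $^{11}$B lines at 2.297, 4.444, 4.4745,
and 8.917\,MeV have the yields $1.98\times10^{-6}$, $1.43\times10^{-5}$,
$1.65\times10^{-7}$, and $2.82\times10^{-6}$ per fission \cite{LLS}.
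Equation~(\ref{sV}) gives $\sigma_V=1.06$, 0.19, 0.19, and 0.06\,mb for them.
Hence
\begin{equation}
\Sigma(^{11}{\rm B})=5.0\times10^{-33}\,\bar r\,g_3^2\ \mbox{cm}^2,
\label{B11}
\end{equation}
where $\bar r$ is the weighted mean of $\Gamma_a/\Gamma_\gamma$. We have not
repeated the shell-model calculation of these ratios. For the spin flip of a single
nucleon, Eq.~(\ref{ratio}) gives $1.0g_{ap}^2$ or $1.5g_{an}^2$, so $\bar r=g^2$
is representative.

With this value, the signal (\ref{SK}) is more than 500 times larger than
(\ref{B11}) for $g_{ap}=-g_{an}$ and for $g_{ap}=0$. The limit on $g^2$ improves
by more than $20\,(g^2/\bar r)^{1/2}$. For $g_{an}=0$ the signal (\ref{SB}) is
about three times larger than (\ref{B11}). These two signals occur in the same
detector and add, so capture in flight strengthens the limit of Ref.~\cite{LLS}
for any $\bar r$. For $g_{ap}=g_{an}$ that work relies on axion-to-photon
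conversion on nuclei, which reaches only $g^2/4\pi\sim10^{-3}$.

The search for an invisible M1 transition in $^{139}$La gave
$\Gamma_a/\Gamma_\gamma<1.21\times10^{-6}$ \cite{Minowa}. This transition is
$l$-forbidden, and its spin matrix element is uncertain. For
$\Gamma_a/\Gamma_\gamma$ between $0.3g_{ap}^2$ and $g_{ap}^2$, the result means
$g_{ap}^2/4\pi\lesssim(1\mbox{--}3)\times10^{-7}$. The corresponding branching
limit for the neutron transition in $^{125}$Te is about $10^{-5}$ \cite{Derbin}.
Our first two limits in Table~\ref{t2} are at least 20 times stronger than these.
The third is only slightly stronger than the $^{139}$La limit, and the fourth is
comparable to it.

\section{Conclusions and discussion}

We have shown that existing measurements of deuteron breakup constrain both
axion-nucleon coupling constants for all masses below 100\,keV. The results are
Eqs.~(\ref{K}) and (\ref{Bg}), with the consequences (\ref{cases}) and
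(\ref{all}). They supersede the axion constraints of Refs.~\cite{KM17,KM15} from
2.61\,meV to 0.9\,eV under every assumption on the couplings considered there.
They also hold for the derivative coupling, to which those constraints do not
apply.

To our knowledge, Eq.~(\ref{cases}) gives the strongest laboratory limits in this
interval that rest on a calculated source. The early reactor arguments
\cite{Weinberg,Donnelly} can suggest similar or smaller isovector couplings, but
only for an assumed axion yield. Our limits remain weaker than those using
stellar sources \cite{Lella,SNO,NEON}. We have not improved the constraints of
Ref.~\cite{KM17} on Yukawa-type corrections to gravity.

The quoted confidence level refers to the breakup rates, with the reactor and
nuclear factors fixed at the low values stated above. The factors $c$ and $\zeta$
come from elementary reactor theory and open design data, not from records of the
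actual core loadings. The limits on $g^2$ vary as their inverse square roots, so
halving either would cost a factor of 1.4. Ascribing the entire neutral-current
signal to axions would cost a factor of 2.2. The limit for $g_{ap}=g_{an}$ and
Eq.~(\ref{all}) depend in addition on the value of $S_0$ found from mirror symmetry.
We have also assumed that no other coupling removes the axions on their way to the
detector.

A neutron transport calculation for ADE-2, an {\it ab initio} value of $S_0$, and
the omitted isoscalar channels would allow these constraints to be sharpened
without new data.

\end{document}
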